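# Gaussian interpolation at nonuniform nodes: a characterization of optimal $L^p$ convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\subset\mathbb R$ be a separated sequence, and interpolate on $hX$ by translates of $e^{-x^2}$. Hamm obtained the order $h^r$ on $W_2^r$ when $X$ is a Riesz-basis sequence. We prove that the order $h^r$ holds on $W_p^r$ if and only if $1<p<\infty$ and $X$ is a complete interpolating sequence for a Paley–Wiener space $PW^p_\sigma$. We also give two-sided error bounds for all $1\le p\le\infty$. In particular, the best $L^p$ order valid for all Riesz-basis sequences is $h^{r-|1-2/p|}$. The main tool is an asymptotic formula for the Gaussian cardinal functions at nonuniform nodes.

## 1. Introduction

Throughout, $X=(x_j)_{j\in\mathbb Z}$ is a real sequence with $x_{j+1}-x_j\ge q>0$. For $\lambda>0$, the matrix $A_\lambda=(e^{-\lambda(x_j-x_k)^2})$ is positive definite and invertible on $\ell^2$. Its inverse $(c_{jk})$ decays exponentially off the diagonal, so $A_\lambda$ is invertible on every $\ell^p$ [SS]. Put
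$$L_k(x)=\sum_jc_{jk}e^{-\lambda(x-x_j)^2},\qquad I_\lambda b=\sum_kb_kL_k,\qquad \Lambda_p(\lambda)=\|I_\lambda\|_{\ell^p\to L^p}.$$
Thus $L_k(x_j)=\delta_{jk}$. The interpolant of $g$ on $hX$ by the functions $e^{-(x-hx_j)^2}$ is $I^{hX}g(x)=(I_{h^2}b)(x/h)$, where $b_j=g(hx_j)$. For an integer $r\ge1$, let
$$E_{p,r}(h)=\sup\{\|g-I^{hX}g\|_p:\ \|g\|_{W_p^r}\le1\}.$$

Let $PW^p_\sigma$ be the space of entire functions of exponential type at most $\sigma$ that belong to $L^p(\mathbb R)$. We call $X$ a *complete interpolating sequence* (CIS) for $PW_\sigma^p$ if $f\mapsto f|_X$ is a bijection of this space onto $\ell^p$. The Riesz-basis sequences are exactly the CIS for $PW^2_\pi$. Lyubarskii and Seip [LS] described all CIS for $1<p<\infty$ by a Muckenhoupt $(A_p)$ condition.

### Previous results

* For $X=\mathbb Z^d$, Hangelbroek, Madych, Narcowich and Ward [HMNW] proved the order $h^r$ for $1<p<\infty$, and the order $h^r(1+|\log h|)^d$ for $p=1,\infty$. Stability and Lebesgue constants on the lattice were studied earlier by Riemenschneider and Sivakumar (see [RS]).
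* For Riesz-basis sequences, Schlumprecht and Sivakumar [SS] proved $\sup_{\lambda\le1}\Lambda_2(\lambda)<\infty$. Hamm [H] obtained the order $h^r$ for $p=2$ and left $p\ne2$ open.
* Later work treats other kernels, noisy data and other target spaces, either on the lattice [HL1] or in $L^2$ [BH, HL2].

I know of no earlier optimal-order result for this scheme with $p\ne2$ and nonuniform nodes, and of no characterization of the admissible nodes for any $p$.

### New results

**Theorem A.** *Let $1\le p\le\infty$ and $r\ge1$. The following are equivalent.*

1. *$E_{p,r}(h)\le Ch^r$ for all $0<h\le1$.*
2. *$E_{p,r}(h)\le Ch^r$ along some sequence $h\to0$.*
3. *$\sup_{0<\lambda\le1}\Lambda_p(\lambda)<\infty$.*
4. *$1<p<\infty$, and $X$ is a CIS for $PW^p_\sigma$ for some $\sigma>0$.*

*In this case, for $g\in W_p^r$, $0\le m\le r$ and $0<h\le 1$,*
$$\|(g-I^{hX}g)^{(m)}\|_p\le C\big(h^{r-m}\|g^{(r)}\|_p+e^{-c/h^2}\|g\|_p\big).\tag{1}$$

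**Remark.** The estimate in [H] is stated with only $\|g^{(r)}\|_2$ on the right, but a lower-order term is needed. Take $X=\mathbb Z$, $h=1$, and $\hat g$ supported in $[-\delta,\delta]$ with $\delta<1$. For $|\xi|\le\delta$,
$$\widehat{I^{\mathbb Z}g}(\xi+2\pi)=\hat g(\xi)\,e^{-(\xi+2\pi)^2/4}\Big/\sum_ne^{-(\xi+2\pi n)^2/4}.$$
So the error is at least $c\|g\|_2$, whereas $\|g^{(r)}\|_2\le\delta^r\|g\|_2$. We therefore read the theorem of [H] with the full Sobolev norm, as in [HMNW]. Our proofs do not use [H].

The next theorem also covers cases where the optimal order fails. Call $X$ *regular* if it is the zero set of an entire function $S$ of order at most one, real on $\mathbb R$ and with simple zeros, such that
$$|S'(z)/S(z)+i\pi|\le K/\operatorname{Im}z\qquad(\operatorname{Im}z\ge2).\tag{2}$$
Every CIS for any $PW_\pi^p$ with $1<p<\infty$ is regular, and so is every $X$ with $\sup|x_j-j|<\infty$ (Lemma 5). Define the Lagrange functions
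$$l_k(x)=\frac{S(x)}{S'(x_k)(x-x_k)}.$$
For functions $T=(T_k)$ and an interval $J$, let $\|T\|_J$ be the norm of $b\mapsto\sum_{x_k\in J}b_kT_k$ from $\ell^p$ to $L^p(J)$. Put $N_p(R)=\sup_{|J|\le R}\|l\|_J$. This quantity does not involve the Gaussian.

**Theorem B.** *If $X$ is regular and $1\le p\le\infty$, then for all small $h$,*
$$c\,h^rN_p(h^{-2})\le E_{p,r}(h)\le C\,h^r\sup_{R\ge h^{-2}}e^{-h^2R/4}N_p(R).$$

**Corollary.** *Let $1/p+1/p'=1$, and let $h$ be small.*

**(a)** *If $1<p<\infty$ and $\sup_j|x_j-j|<1/(2\max(p,p'))$, then (1) holds. The constant $1/(2\max(p,p'))$ is sharp.*

**(b)** *For every Riesz-basis sequence and every $1\le p\le\infty$, we have $E_{p,r}(h)\le Ch^{r-|1-2/p|}$. No larger exponent is valid for all Riesz-basis sequences.*

**(c)** *For $p=1,\infty$, every regular $X$ satisfies $E_{p,r}(h)\ge ch^r\log(1/h)$. If $X$ is the zero set of a sine-type function of type $\pi$, this is the exact order for $p=1,\infty$, and the exact order is $h^r$ for $1<p<\infty$.*

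**(d)** *On a grid $X_1\times\dots\times X_d$, with $r>d/p$ (or $r\ge d$ if $p=1$), the order $h^r$ holds if and only if every $X_i$ satisfies condition 4. If all $X_i$ are sine-type zero sets as in (c), the exact order for $p=1,\infty$ is $h^r\log^d(1/h)$.*

Theorem B and the sufficiency in Theorem A rest on the following formula. Let
$$\Delta(R)=\sup_{|J|\le R}\big|\#(X\cap J)-|J|\big|\ \ge1,$$
where $J$ ranges over intervals, and let
$$B_\lambda(z)=\prod_{j\le0}\tanh\lambda(z-x_j)\prod_{j>0}\tanh\lambda(x_j-z).$$

**Theorem C.** *There are absolute constants $\varepsilon_0,C>0$ with the following property. If $\varepsilon:=\sqrt\lambda\,\Delta(1/\lambda)\le\varepsilon_0$, then for all $k$ and all real $x\notin X$,*
$$L_k(x)=\frac{\lambda B_\lambda(x)}{B_\lambda'(x_k)}\left(\frac1{\sinh\lambda(x-x_k)}+\rho_k(x)\right),\qquad|\rho_k(x)|\le C\min\big(\varepsilon,e^{-\lambda|x-x_k|/2}\big).$$

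For $X=\mathbb Z$, this corresponds to the approximation $L_0(x)\approx\lambda\sin(\pi x)/(\pi\sinh\lambda x)$ of Boyd and Wang [BW]. The proof compares the Gaussian with the hyperbolic secant. A link between these two kernels on lattices goes back to Janssen and Strohmer [JS].

We treat only the Gaussian kernel, and in several variables only product grids. Constants $c,C>0$ never depend on $h$ or $\lambda$. Standard facts about entire functions can be found in [B, L].

## 2. Reduction to stability

In this section $X\subset\mathbb R^d$ is a product of $d$ separated sequences, and $I_\lambda$ is the tensor product of the univariate operators. Assume $r>d/p$, or $p=1$ and $r\ge d$. The local Sobolev embedding gives $\|f|_X\|_{\ell^p}\le C\|f\|_{W_p^r}$.

Let $\gamma_\lambda$ be the Gaussian with $\hat\gamma_\lambda(\xi)=e^{-|\xi|^2/4\lambda}$, and put $\mu_a=\sum a_j\delta_{x_j}$. Fix an even smooth function $\vartheta$ that equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. Let $P_\tau$ be the Fourier multiplier $\vartheta(\xi/\tau)$.

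The maps $f\mapsto\kappa*f$, $f\mapsto(\kappa*f)|_X$ and $a\mapsto\kappa*\mu_a$, between the appropriate spaces $L^p$ and $\ell^p$, have norms at most
$$C\sup_x(1+|x|)^{d+1}|\kappa(x)|\le C\sum_{|\beta|\le d+1}\|\partial^\beta\hat\kappa\|_1.$$
For fixed $\tau$ and $0<\lambda\le1$, this is at most
$$C\lambda^{-C}e^{-\tau^2/4\lambda}\quad\text{if }\hat\kappa=\xi^\alpha(1-\vartheta(\xi/\tau))\hat\gamma_\lambda,\tag{3}$$
$$C\lambda^{-C}e^{\tau^2/16\lambda}\quad\text{if }\hat\kappa=\varphi/\hat\gamma_\lambda,\tag{4}$$
where $\varphi$ is a fixed smooth function supported in $|\xi|\le\tau/2$.

**Lemma 1.** *There is $\tau>0$ such that every $u=\gamma_\lambda*\mu_a$ with $a\in\ell^p$ and $\lambda\le1$ satisfies*
$$\|u-P_\tau u\|_{W_p^r}\le Ce^{-c/\lambda}\|u\|_p.$$
*Consequently $\|u\|_{W_p^r}\le C\|u\|_p$, and $\Lambda_p(\lambda)\ge c$.*

*Proof.* By dilating a fixed function, choose an even band-limited Schwartz function $\kappa$ with $\kappa(0)=1$ and $\sup_j\sum_{k\ne j}|\kappa(x_j-x_k)|\le\frac12$. Choose $\tau$ so that its spectrum lies in $|\xi|\le\tau/2$. Diagonal dominance and (4) give
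$$\|a\|_p\le2\|(\kappa*\mu_a)|_X\|_p\le C\lambda^{-C}e^{\tau^2/16\lambda}\|u\|_p.$$
Now (3) gives the first claim, and Bernstein's inequality for $P_\tau u$ gives the second. Finally, $1=L_k(x_k)\le C\|L_k\|_{W_p^r}\le C\Lambda_p(\lambda)$. ∎

**Proposition 2.** *For $0<h\le1$ we have $E_{p,r}(h)\ge ch^r\Lambda_p(h^2)$. If the factors of $X$ have bounded gaps, then for $0\le m\le r$,*
$$|g-I^{hX}g|_{W_p^m}\le C\Lambda_p(h^2)\big(h^{r-m}|g|_{W_p^r}+e^{-c/h^2}\|g\|_p\big).$$
*In that case $E_{p,r}(h)\asymp h^r\Lambda_p(h^2)$.*

*Proof.* For the lower bound, interpolate $b\in\ell^p$ by a sum $f$ of disjoint translates of a smooth bump, so that $\|f\|_{W_p^r}\le C\|b\|_p$. Testing with $g=f(\cdot/h)$ gives $h^{-r}E_{p,r}(h)\ge c\Lambda_p(h^2)-C$. Testing with a bump $f$ that vanishes on $X$ gives $h^{-r}E_{p,r}(h)\ge c$. Together these imply the lower bound.

Now let the gaps be at most $Q$. In one variable,
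$$\|F\|_{p'}\le Q^{1/p'}\|F|_X\|_{p'}+Q\|F'\|_{p'}.$$
Take $\tau=1/(4Q)$. Using Bernstein's inequality in each variable, we get $\|F\|_{p'}\le C\|F|_X\|_{p'}$ for all Schwartz functions $F$ with spectrum in $|\xi|\le2\tau$.

Let $f\in W_p^r$. The kernel of $P_{\tau/4}$ has integral one and vanishing higher moments, so Taylor's formula gives $\|f-P_{\tau/4}f\|_{W_p^r}\le C|f|_{W_p^r}$. By (4),
$$P_{\tau/4}f=\gamma_\lambda*w,\qquad\|w\|_p\le C\lambda^{-C}e^{\tau^2/16\lambda}\|f\|_p.$$
Apply the Hahn–Banach theorem to $F|_X\mapsto\int wF$ in $\ell^{p'}$ (in $c_0$ if $p=1$). We obtain $a$ with $\|a\|_p\le C\|w\|_p$ and $\sum a_jF(x_j)=\int wF$ for all $F$ as above. In particular $P_\tau(w-\mu_a)=0$.

For $u=\gamma_\lambda*\mu_a$ we therefore have $P_{\tau/4}f-u=(1-P_\tau)\gamma_\lambda*(w-\mu_a)$. By (3),
$$\|f-u\|_{W_p^r}\le C\big(|f|_{W_p^r}+e^{-c/\lambda}\|f\|_p\big).$$
Since $f-I_\lambda(f|_X)=(f-u)-I_\lambda((f-u)|_X)$, Lemma 1 gives
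$$\|f-I_\lambda(f|_X)\|_{W_p^r}\le C\Lambda_p(\lambda)\|f-u\|_{W_p^r}.$$
Take $f=g(h\,\cdot)$ and $\lambda=h^2$, and rescale. ∎

Until the proof of Corollary (d), we take $d=1$.

For a finite set $F\subset\mathbb Z$, let $L_k^F$ and $c^F_{jk}$ be the cardinal functions and their coefficients for the nodes $(x_j)_{j\in F}$. Since $A_\lambda$ is bounded and coercive on $\ell^2$, the finite section (Galerkin) solutions converge in $\ell^2$. Hence
$$c_{jk}^F\to c_{jk},\qquad L_k^F(x)\to L_k(x)\qquad(F\uparrow\mathbb Z).\tag{5}$$

## 3. Proof of Theorem C

All constants in this section are absolute, and $\varepsilon_0$ is taken sufficiently small. Put $D=\Delta(1/\lambda)$, so that $\lambda\le\lambda D\le\lambda D^2=\varepsilon^2$.

Rescale by setting $t_j=\lambda x_j$, $z=t+iy$ and $B(z)=B_\lambda(z/\lambda)$. The product $B$ converges locally uniformly for $|y|<\pi/2$. Define
$$u_k(z)=B'(t_k)L_k(z/\lambda),\qquad v_k(z)=\frac{B(z)}{\sinh(z-t_k)}.$$
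These functions agree at every $t_j$. We must prove
$$|u_k(t)-v_k(t)|\le C|B(t)|\min(\varepsilon,e^{-|t-t_k|/2}).\tag{6}$$

### 3.1. Two extremal problems

Write $s=|y|-\pi/4$ and
$$\phi_0(z)=(4y^2-\pi^2/4)/\lambda=(4s^2+2\pi s)/\lambda.$$
Let $\mathcal F$ be the space of entire functions with finite norm
$$\|u\|_{\mathcal F}^2=\frac1{\pi\sqrt{\pi\lambda}}\iint|u|^2e^{-\phi_0}\,dt\,dy=\frac1{4\pi^2}\int|\hat u(\xi)|^2e^{\pi^2/4\lambda+\lambda\xi^2/4}\,d\xi.$$
Let $\mathcal H$ be the Hardy space of the strip $|y|<\pi/4$, with norm
$$\|u\|_{\mathcal H}^2=\frac1{2\pi}\sum_\pm\int|u(t\pm i\pi/4)|^2dt=\frac1{4\pi^2}\int|\hat u(\xi)|^2\,2\cosh(\pi\xi/2)\,d\xi.$$
The Fourier expressions follow from Plancherel's theorem on horizontal lines. They show that the reproducing kernel at a real point $t$ is $\operatorname{sech}(z-t)$ in $\mathcal H$, and $\kappa_\lambda e^{-(z-t)^2/\lambda}$ in $\mathcal F$, for some $\kappa_\lambda>0$.

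The ratio of the second Fourier weight to the first is $e^{-(\lambda\xi-\pi)^2/4\lambda}+e^{-(\lambda\xi+\pi)^2/4\lambda}$. This is at most $1+e^{-\pi^2/4\lambda}\le1+\lambda$, so
$$\|u\|_{\mathcal H}^2\le(1+\lambda)\|u\|_{\mathcal F}^2.\tag{7}$$

The function $u_k$ lies in the closed span of the kernels of $\mathcal F$ at the nodes. Hence *$u_k$ has the least $\mathcal F$-norm among functions with the same values at the nodes*. Also,
$$g_{jk}:=\langle u_j,u_k\rangle_{\mathcal F}=\kappa_\lambda^{-1}B'(t_j)B'(t_k)c_{jk}.\tag{8}$$

The identity
$$|\tanh(t+iy)|^2=\frac{\cosh2t-\cos2y}{\cosh2t+\cos2y}\tag{9}$$
shows that $B$ is the Blaschke product of the strip $|y|<\pi/4$ with zeros $t_j$, and that $|B|=1$ on its boundary. Since $\sinh(t\pm i\pi/4)=\pm i\cosh(t\mp i\pi/4)$, we get
$$\langle v_j,v_k\rangle_{\mathcal H}=\langle\operatorname{sech}(\cdot-t_j),\operatorname{sech}(\cdot-t_k)\rangle_{\mathcal H}=\operatorname{sech}(t_j-t_k).\tag{10}$$

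Suppose that $f\in\mathcal H$ vanishes at all nodes. By Riesz factorization, $f/B\in\mathcal H$ with the same norm as $f$. Moreover $v_k=B_k\operatorname{sech}(\cdot-t_k)$, where $B_k=B/\tanh(\cdot-t_k)$ is unimodular on the boundary. Therefore
$$|f(t)|\le|B(t)|\,\|f\|_{\mathcal H},\qquad\langle f,v_k\rangle_{\mathcal H}=(f/B_k)(t_k)=0.\tag{11}$$

### 3.2. The energy estimate

**Lemma 3.** $\|u_k\|_{\mathcal F}\le1+C\varepsilon^2$.

*Proof.* Translate so that $t_k=0$, and write $v=v_k$. We construct an entire function with the same nodal values as $v$ and with norm at most $1+C\varepsilon^2$.

*Step 1: the size of $B$.* By (9), for $0<y<\pi/2$,
$$\partial_y\log|\tanh(t+iy)|=p_y(t):=\frac{2\sin2y\cosh2t}{\sinh^22t+\sin^22y}.$$
This function is positive, even and decreasing in $|t|$, and its integral is $\pi$. The counting function $n(a)=\#\{j:|t_j-t|\le a\}$ satisfies $|n(a)-2a/\lambda|\le(2a+1)D$. Hence, for $\pi/16\le y\le7\pi/16$,
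$$\partial_y\log|B(t+iy)|=-\int_0^\infty p_y'(a)n(a)\,da=\pi/\lambda+O(D).$$
Since $|B|=1$ at $s=0$, it follows that
$$2\log|B|=2\pi s/\lambda+\psi(t,s),\qquad|\psi|\le C_1D|s|\qquad(|s|\le3\pi/16).\tag{12}$$
By (9), $\psi$ is odd in $s$.

For $|y|\le\pi/16$, each factor of $B$ increases in modulus with $|y|$, and $-\phi_0\le\pi^2/4\lambda$. Using (12) at $|y|=\pi/16$, we get
$$|B|^2e^{-\phi_0}\le e^{-\pi^2/8\lambda+CD}\le e^{-1/\lambda},\qquad|v|^2e^{-\phi_0}\le Ce^{-1/\lambda-2|t|}\qquad(|y|\le\pi/16).\tag{13}$$
For the second bound, apply the monotonicity to $B_k$ in $v=B_k\operatorname{sech}z$.

*Step 2: the energy of $v$.* For $|s|\le3\pi/16$ put $\theta=\sin2s/\cosh2t$. Then $\theta$ is odd in $s$, and $|\theta|\le\min(2|s|,\sin\frac{3\pi}8)$. Since $2|\sinh z|^2=\cosh2t+\sin2s$,
$$|v|^2e^{-\phi_0}=\frac2{\cosh2t}\,e^{-4s^2/\lambda}\,\frac{e^\psi}{1+\theta}.$$
The even part in $s$ of the last factor is
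$$(1-\theta^2)^{-1/2}\cosh(\psi-\operatorname{artanh}\theta)\le e^{CD^2s^2}.$$
There are two strips on which $|s|\le3\pi/16$, and $\int2\,dt/\cosh2t=\pi$. Together with (13), this gives
$$\frac1{\pi\sqrt{\pi\lambda}}\iint_{|y|\le7\pi/16}|v|^2e^{-\phi_0}\le\frac2{\sqrt{\pi\lambda}}\int_{\mathbb R}e^{-(4-C\varepsilon^2)s^2/\lambda}ds+C\lambda\le1+C\varepsilon^2.\tag{14}$$

*Step 3: correction to an entire function.* Define
$$\phi=\begin{cases}2\log|B|,&s\le0,\\(2\pi s+2s^2)/\lambda+C_1Ds,&s\ge0.\end{cases}$$
This function is subharmonic off the lines $s=0$. Near those lines it is continuous and, by (12), it dominates the harmonic function $2\log|B|$, with equality on the lines. So $\phi$ is subharmonic in $\mathbb C$.

By (12) and (13), $\phi-\phi_0\le C-\max(s,0)^2/\lambda$. Consequently
$$|e^{-\lambda z^2}|^2e^{-\phi_0}\le C\lambda^{-2}(1+|z|^2)^{-2}e^{-\phi}.\tag{15}$$

Fix a smooth cutoff $0\le\chi(y)\le1$ that equals $1$ for $|y|\le3\pi/8$ and $0$ for $|y|\ge7\pi/16$. The function $f=v\,\bar\partial\chi$ is supported where $\pi/8\le s\le3\pi/16$. There $|B|^2e^{-\phi}\le e^{-2s^2/\lambda}$, so $\iint|f|^2e^{-\phi}\le Ce^{-c/\lambda}$.

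Hörmander's theorem [Hö, Theorem 4.4.2], which holds for every subharmonic weight, provides $w$ with $\bar\partial w=f$ and
$$\iint|w|^2e^{-\phi}(1+|z|^2)^{-2}\le\iint|f|^2e^{-\phi}\le Ce^{-c/\lambda}.$$
Near the real axis $w$ is holomorphic, and $e^{-\phi}=|B|^{-2}$ is not integrable at any node. Hence $w(t_j)=0$ for all $j$.

The function $U=e^{-\lambda z^2}(\chi v-w)$ is therefore entire. It has the same nodal values as $u_k$, because the only nonzero value is at $t_k=0$. By (14) and (15),
$$\|U\|_{\mathcal F}\le e^{C\lambda}(1+C\varepsilon^2)+C\lambda^{-5/4}e^{-c/\lambda}\le1+C\varepsilon^2.$$
The minimality of $u_k$ finishes the proof. ∎

By (7), (10), (11) and Lemma 3,
$$\|u_k-v_k\|_{\mathcal H}^2=\|u_k\|_{\mathcal H}^2-1\le C\varepsilon^2,\qquad\text{so}\qquad|u_k(t)-v_k(t)|\le C\varepsilon|B(t)|.\tag{16}$$

The form $(1+\lambda)\langle\cdot,\cdot\rangle_{\mathcal F}-\langle\cdot,\cdot\rangle_{\mathcal H}$ is positive semidefinite by (7), and it is $O(\varepsilon^2)$ at each pair $(u_k,u_k)$. By Cauchy–Schwarz it is $O(\varepsilon^2)$ at each pair $(u_j,u_k)$. With (10) and (16), this gives
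$$g_{jk}=\operatorname{sech}(t_j-t_k)+O(\varepsilon).\tag{17}$$

### 3.3. Exponential decay

**Lemma 4.** *If $x_j$ lies strictly between $x$ and $x_k$, then $|L_k(x)|\le|c_{jk}|\,c_{jj}^{-1}\,|L_j(x)|$.*

*Proof.* By (5) and continuity, it suffices to treat finite sets $F\ni j,k$ and points $x\notin X$. A nontrivial real combination of $n$ distinct translates of the Gaussian is $e^{-\lambda x^2}$ times an exponential sum with $n$ terms. So it has at most $n-1$ real zeros, counted with multiplicity. Thus the real zeros of $L_k^F$ are exactly the other nodes, and they are simple.

Eliminating the Gaussian centred at $x_j$ gives
$$L_k^F-L_k^{F\setminus\{j\}}=(c_{jk}^F/c_{jj}^F)\,L_j^F.$$
Both $L_k^F$ and $L_k^{F\setminus\{j\}}$ equal $1$ at $x_k$, and their numbers of zeros between $x_k$ and $x$ differ by one. They therefore have opposite signs at $x$. So the left side has modulus at least $|L_k^F(x)|$. ∎

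By (8), Lemma 4 says that $|u_k(t)|\le|g_{jk}|g_{jj}^{-1}|u_j(t)|$ whenever $t_j$ is strictly between $t$ and $t_k$.

Every unit interval contains some $t_j$, because $D<1/\lambda$. If $|t-t_k|>4$, choose $t_j$ between $t$ and $t_k$ with $a=|t_j-t_k|\in[2,3]$. Since $\operatorname{sech}a\le(2/e)e^{-a/2}$, (17) gives
$$|u_k(t)|\le e^{-a/2}|u_j(t)|.$$
Repeat this step until the current node satisfies $1<|t-t_j|\le4$. At that node, (16) gives $|u_j(t)|\le C|B(t)|$. Hence $|u_k(t)|\le Ce^{-|t-t_k|/2}|B(t)|$ for $|t-t_k|>4$. The same bound holds for $v_k$. Together with (16), this proves (6) and Theorem C. ∎

## 4. Proof of Theorem B and of sufficiency in Theorem A

**Lemma 5.** *The sequence $X$ is regular if $\sup|x_j-j|<\infty$. It is also regular if it is a CIS for $PW_\pi^p$ with $1<p<\infty$, and in that case $N_p$ is bounded.*

*Proof.* In the first case, choose the exponential factor in the Hadamard product so that $S'/S=\lim_n\sum_{|j|\le n}(z-x_j)^{-1}$. For $y=\operatorname{Im}z\ge2$,
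$$|S'/S-\pi\cot\pi z|\le C\sum_j|z-j|^{-2}\le C/y,$$
which gives (2).

In the second case, restriction to $X$ is an isomorphism, by the Plancherel–Pólya inequality and the open mapping theorem. We construct $S$ as in [LS]. Let $f_0\in PW^p_\pi$ satisfy $f_0(x_j)=\delta_{0j}$. By uniqueness, $f_0$ is real on $\mathbb R$. It has no further or multiple zero $\zeta$, since otherwise $(z-x_0)f_0/(z-\zeta)\in PW^p_\pi$ would vanish on $X$. Put $S=(z-x_0)f_0$. The $l_k$ are then the cardinal functions in $PW_\pi^p$, so $N_p$ is bounded.

For $y\ge1$, evaluation at $z=x+iy$ has norm comparable to $e^{\pi y}y^{-1/p}$ on $PW_\pi^p$. The upper bound holds because $e^{i\pi z}f$ belongs to $H^p$ of the upper half-plane. For the lower bound, test with $f(\zeta)=\sin\pi(\zeta-\bar z)/(\zeta-\bar z)$. Computing the same norm through the isomorphism with $\ell^p$ gives
$$|S(z)|\Big(\sum_k|S'(x_k)|^{-p'}|z-x_k|^{-p'}\Big)^{1/p'}\asymp e^{\pi y}y^{-1/p}.$$
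On a disc with centre $z_0$ and radius $\frac12\operatorname{Im}z_0\ge1$, the quantities $y$ and $|z-x_k|$ vary by a factor of at most $3$. So the harmonic function $\log|S|-\pi y$ has uniformly bounded oscillation on such discs. The gradient estimate for harmonic functions gives (2). ∎

**Lemma 6.** *Let $X$ be regular. Then $\Delta(R)\le C\log(2+R)$; in particular, $X$ has bounded gaps. For $\lambda\le\pi/8$, the function $W=B_\lambda/S$ satisfies*
$$\big|\log(W(x)/W(x'))\big|\le C\log(1+\lambda|x-x'|)\qquad(x,x'\in\mathbb R).$$

*Proof.* In the upper half-plane let $\omega=\log S+i\pi z$. Integrate (2) along three sides of a square above the segment $[x+iy,x'+iy]$. This gives
$$|\omega(x+iy)-\omega(x'+iy)|\le3K\log(1+|x-x'|/y)\qquad(y\ge2).\tag{18}$$
By Hadamard factorization and (18), every bounded interval $J$ satisfies
$$\sum_j\int_J\frac{2\,dx}{(x-x_j)^2+4}=-\operatorname{Im}\int_J\frac{S'}S(x+2i)\,dx=\pi|J|+O(\log(2+|J|)).$$
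The $j$th term on the left differs from $\pi1_J(x_j)$ by at most $C/(1+\operatorname{dist}(x_j,\partial J))$. For $x_j\notin J$ it is also at most $2|J|/\operatorname{dist}(x_j,J)^2$. By separation, the left side equals $\pi\#(X\cap J)+O(\log(2+|J|))$. This proves the first claim.

Put $Y=\pi/(4\lambda)\ge2$. The function $W$ is holomorphic and zero-free on the strip $|y|\le Y$. Its second logarithmic derivative is
$$\sum_j\big[(\log\tanh\lambda(z-x_j))''+(z-x_j)^{-2}\big].$$
For fixed $\lambda$ this is bounded on the strip, by separation. Hence $\log|W|$ grows at most polynomially there.

On the boundary, $\log|W|=-\log|S|$. So for real $a$, (18) bounds $\big|\log|W(z+a)|-\log|W(z)|\big|$ on the boundary by $3K\log(1+|a|/Y)$. The Phragmén–Lindelöf principle extends this bound to the real axis, where $W$ has constant sign. ∎

*Proof of Theorem B.* By Lemma 6, $\varepsilon=O(\sqrt\lambda\log(1/\lambda))$, so Theorem C applies for small $\lambda$. With $M_k(x)=S(x)/S'(x_k)$, it reads
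$$L_k(x)=\lambda M_k(x)\,\frac{W(x)}{W(x_k)}\left(\frac1{\sinh\lambda(x-x_k)}+\rho_k(x)\right).\tag{19}$$
By Lemma 6,
$$|L_k(x)-l_k(x)|\le C\lambda|M_k(x)|\qquad(\lambda|x-x_k|\le2),\tag{20}$$
$$|L_k(x)|\le C\lambda e^{-\lambda|x-x_k|/3}|M_k(x)|\qquad(\lambda|x-x_k|\ge1).\tag{21}$$

The kernel $M$ has rank one, so $|T_k|\le|M_k|$ implies $\|T\|_J\le\|M\|_J$. Also $M_k(x)=(x-x_k)l_k(x)$. Measuring $x$ and $x_k$ from the centre of $J$, we obtain
$$\|S\|_{L^p(J)}\,\big\|(1/S'(x_k))_{x_k\in J}\big\|_{p'}=\|M\|_J\le|J|\,\|l\|_J.\tag{22}$$

*Upper bound.* Split $\mathbb R$ into the intervals $J_a=[a/\lambda,(a+1)/\lambda)$, $a\in\mathbb Z$. Consider the block of $I_\lambda$ that maps data on $J_{a'}$ to $L^p(J_a)$, and put $n=|a-a'|$. Use (20) if $n\le1$ and (21) if $n\ge2$, and apply (22) to the convex hull of the two intervals. The block has norm at most $C(n+1)e^{-n/3}N_p((n+1)/\lambda)$. Summing over block diagonals gives
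$$\Lambda_p(\lambda)\le C\sup_{R\ge1/\lambda}e^{-\lambda R/4}N_p(R).$$

*Lower bound.* Let $|J|\le1/\lambda$, and for $x,x_k\in J$ put
$$T_k(x)=\sinh(\lambda(x-x_k))\,\frac{W(x_k)}{W(x)}\,L_k(x).$$
By Lemma 6, the factor in front of $L_k$ is a sum of two products, each of a uniformly bounded function of $x$ and a uniformly bounded function of $k$. Hence $\|T\|_J\le C\Lambda_p(\lambda)$.

By (19), $|T_k-\lambda M_k|\le C\varepsilon\lambda|M_k|$. For small $\lambda$ it follows that $\lambda\|M\|_J\le2\|T\|_J\le C\Lambda_p(\lambda)$. Now (20) gives $\|l\|_J\le C\Lambda_p(\lambda)$, that is, $N_p(1/\lambda)\le C\Lambda_p(\lambda)$.

Proposition 2 converts these two bounds into Theorem B. ∎

*Proof of 4 ⇒ 3, 4 ⇒ 1 and estimate (1).* Replacing $X$ by $aX$ replaces $\Lambda_p(\lambda)$ by $a^{1/p}\Lambda_p(a^2\lambda)$. Moreover, $\Lambda_p$ is bounded on compact subsets of $(0,\infty)$, because $A_\lambda$ is invertible and norm-continuous in $\lambda$ on $\ell^p$. So it suffices to bound $\Lambda_p(\lambda)$ for $\sigma=\pi$ and small $\lambda$. Lemma 5 and the upper bound above do this. The gaps are bounded by Lemma 6, so Proposition 2 gives (1) and condition 1. ∎

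## 5. Proof of necessity in Theorem A

By Proposition 2, each of conditions 1, 2 and 3 gives a sequence $\lambda_n\to0$ with $\Lambda_p(\lambda_n)\le M_0<\infty$. We deduce condition 4. No density assumption on $X$ is made.

We use the Cartwright–Levinson theory [L, Lectures 16–17] in the following form. Let $f\not\equiv0$ have exponential type exactly $\sigma$, and be real and polynomially bounded on $\mathbb R$. Then:

* $\int\big|\log|f(x)|\big|(1+x^2)^{-1}dx<\infty$;
* its nonzero zeros satisfy $\sum|\operatorname{Im}(1/\zeta)|<\infty$, and have density $\sigma/\pi$ in each of the right and left half-planes;
* $f$ has completely regular growth with indicator $\sigma|\sin\theta|$, so indicators add when $f$ is multiplied by another function of exponential type.

**Step 1: limits of the cardinal functions.** For $\lambda=\lambda_n$, Lemma 1 shows that $L_k-P_\tau L_k\to0$ uniformly, while $P_\tau L_k$ is bounded in $PW^p_{2\tau}$. By Montel's theorem and a diagonal argument, we may assume that $L_k\to f_k$ locally uniformly on $\mathbb R$ for every $k$. Each $f_k$ is entire of exponential type, real and bounded on $\mathbb R$, and satisfies $f_k(x_j)=\delta_{jk}$. By Fatou's lemma,
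$$\Big\|\sum b_kf_k\Big\|_p\le M_0\|b\|_p\quad\text{for finitely supported }b.\tag{23}$$

**Step 2: the zeros of $f_k$ are exactly the $x_j$ with $j\ne k$, and they are simple.** Translate so that $x_k=0$. We use the Harish-Chandra–Itzykson–Zuber formula
$$\det(e^{a_ib_j})_{i,j=1}^n=C_n\prod_{i<j}(a_j-a_i)(b_j-b_i)\int_{U(n)}\exp\Big(\sum_{i,j}a_ib_j|U_{ij}|^2\Big)dU,\qquad C_n>0.$$
Its use for Gaussian interpolation is due to Bos and De Marchi and to Yarotsky; see [Y]. Applying it to both determinants in Cramer's rule gives
$$L_k^F(x)=e^{-\lambda x^2}\prod_{j\in F\setminus\{k\}}(1-x/x_j)\int e^{xs}\,d\nu(s)$$
for a compactly supported probability measure $\nu$. Hence the function
$$e^{2\lambda x^2}L_k^F(x)L_k^F(-x)\Big/\prod_{j\in F\setminus\{k\}}(1-x^2/x_j^2)$$
is even and log-convex, and equals $1$ at $0$. Its logarithm divided by $x$ is therefore nonnegative and nondecreasing for $x>0$.

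Let $F\uparrow\mathbb Z$ and then $\lambda=\lambda_n\to0$. The last property passes to
$$\Phi(z)=f_k(z)f_k(-z)\Big/\prod_{j\ne k}(1-z^2/x_j^2).$$
This is an entire quotient of functions of exponential type, so it has exponential type. It is even, $\Phi(0)=1$, and its zeros satisfy $\sum|\operatorname{Im}(1/\zeta)|<\infty$. Carleman's formula [B, §1.2] states that
$$\frac1\pi\int_0^R\Big(\frac1{x^2}-\frac1{R^2}\Big)\log\Phi(x)\,dx=\sum_{\substack{|\zeta|<R\\ \operatorname{Im}\zeta>0}}\Big(\frac1{|\zeta|^2}-\frac1{R^2}\Big)\operatorname{Im}\zeta-\frac1{\pi R}\int_0^\pi\log|\Phi(Re^{i\theta})|\sin\theta\,d\theta.$$
The right side stays bounded as $R\to\infty$, since Jensen's formula gives $\int_0^{2\pi}\big|\log|\Phi(Re^{i\theta})|\big|\,d\theta=O(R)$.

If $\Phi(x)>1$ for some $x>0$, then $\log\Phi(x)\ge cx$ for all large $x$, and the left side tends to infinity. Hence $\Phi\equiv1$. Any further or multiple zero of $f_k$ would be a zero of $\Phi$, so the claim follows.

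**Step 3: the Lagrange form.** Put $S=(z-x_0)f_0$. By Step 2 and Hadamard's theorem, $(z-x_k)f_k=C_ke^{\beta_kz}S$ with $\beta_k$ real. Convergence of the logarithmic integrals forces $\beta_k=0$. Hence
$$f_k(z)=\frac{S(z)}{S'(x_k)(z-x_k)}.\tag{24}$$
Let $\sigma$ be the type of $S$. It is positive, because $f_0$ is bounded on $\mathbb R$ and not constant. The density of the zeros gives $x_n/n\to\pi/\sigma$.

**Step 4: $p$ is neither $1$ nor $\infty$.** By (23) and the Bernstein and Plancherel–Pólya inequalities, the matrix $(f_k'(x_j))$ is bounded in the $\ell^p$ norm on finitely supported sequences. If $p=1$ or $p=\infty$, its absolute column or row sums are bounded, so
$$\sum_{j,k=1}^n|f_k'(x_j)|\le Cn.$$
We pair symmetric entries, as in classical lower bounds for Lebesgue constants. By (24), $f_k'(x_j)f_j'(x_k)=-(x_j-x_k)^{-2}$ for $j\neq k$. The arithmetic–geometric mean inequality gives
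$$\sum_{1\le j<k\le n}(x_k-x_j)^{-1}\le Cn.$$
On the other hand, for $m\le n/2$ we have $\sum_{j=1}^{n-m}(x_{j+m}-x_j)\le m(x_n-x_1)\le Cmn$. By Cauchy–Schwarz, $\sum_{j=1}^{n-m}(x_{j+m}-x_j)^{-1}\ge cn/m$. Summing over $m$ yields $n\log n\le Cn$, a contradiction.

So $1<p<\infty$. By (23) and (24), every $b\in\ell^p$ has an interpolant in $PW_\sigma^p$. It remains to prove uniqueness.

**Step 5: the gaps are bounded.** On $[x_j,x_{j+1}]$, the function
$$\psi(x)=\log\frac{|S(x)|}{(x-x_j)(x_{j+1}-x)}$$
is concave, since $\psi''=-\sum_{i\ne j,j+1}(x-x_i)^{-2}$. Its minimum is at an endpoint, say $x_j$; the other case is symmetric. Then $|f_j(x)|\ge(x_{j+1}-x)/(x_{j+1}-x_j)$ on this interval. By (23), $x_{j+1}-x_j\le(p+1)M_0^p$.

**Step 6: uniqueness.** Let $f\in PW_\sigma^p$ vanish on $X$. Then $f=SH$ with $H$ entire, and $H$ has exponential type zero by addition of indicators.

We have $(f'(x_k))\in\ell^p$. Evaluation at $i$ is bounded on $PW^p_\sigma$, so (23) gives $(f_k(i))\in\ell^{p'}$. Since $f'(x_k)f_k(i)=S(i)H(x_k)/(i-x_k)$, Hölder's inequality gives
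$$\sum_k\frac{|H(x_k)|}{1+|x_k|}<\infty.\tag{25}$$
In particular, $H_1=(H-H(0))/z$ is bounded on $X$.

By Step 5, $X$ contains a separated subsequence $y_n=nT+O(1)$, $n\in\mathbb Z$, for some $T>0$. By the Duffin–Schaeffer theorem [DS], an entire function of exponential type less than $\pi/T$ that is bounded on such a sequence is bounded on $\mathbb R$. Thus $H_1$ has type zero and is bounded on $\mathbb R$, so it is constant.

Hence $H$ is affine, and (25) with Step 5 forces $H=0$. This proves condition 4 and completes the proof of Theorem A. ∎

## 6. Proof of the Corollary

**(a)** By [LS, Theorem 2], such an $X$ is a CIS for $PW_\pi^p$, so Theorem A applies. The same theorem gives sequences with $|x_j-j|<1/(2\max(p,p'))$ for every $j$ that are not CIS for $PW^p_\pi$. These have density one, so the order $h^r$ would force $\sigma=\pi$ in Section 5. The order $h^r$ therefore fails for them.

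**(b)** Let $|J|\le R$ with $R\ge1$, and let $f=\sum_{x_k\in J}b_kl_k$. For $p\ge2$, Nikolskii's inequality gives
$$\|f\|_p\le C\|f\|_2\le C\|b\|_2\le CR^{1/2-1/p}\|b\|_p.$$
For $p\le2$,
$$\|f\|_{L^p(J)}\le R^{1/p-1/2}\|f\|_2\le CR^{1/p-1/2}\|b\|_p.$$
So $N_p(R)\le CR^{|1/2-1/p|}$, and Theorem B gives the upper bound.

For sharpness, take the classical example $x_j=j+\delta\operatorname{sgn}j$ with $|\delta|<1/4$. It is a Riesz-basis sequence by Kadec's theorem. Here
$$S(z)=\frac z{\Gamma(1+\delta+z)\Gamma(1+\delta-z)}.$$
The reflection and Stirling formulas give $|S(x)|\asymp x^{-2\delta}|\sin\pi(x-\delta)|$ for $x\ge1$, and $|S'(x_k)|\asymp(1+|k|)^{-2\delta}$. Apply (22) with $J=[0,R]$:
$$N_p(R)\ge cR^{-1}\max(1,R^{1/p-2\delta})\max(1,R^{1/p'+2\delta})\ge c\max(R^{2\delta-1/p},R^{-2\delta-1/p'}).$$
Let $\delta\to1/4$ if $p>2$, and $\delta\to-1/4$ if $p<2$. The exponent tends to $|1/2-1/p|$, and Theorem B gives the claim. For $p=2$, use $E_{2,r}(h)\ge ch^r$.

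**(c)** Put $w_j=|S'(x_j)|$. Hadamard factorization gives
$$|S(x+2i)/S(x)|^2=\prod_j\big(1+4/(x-x_j)^2\big).$$
By separation and (18), for $x\in[x_j+q/4,x_j+q/2]$,
$$|S(x)|\asymp|S(x+2i)|\asymp|S(x_j+2i)|\asymp w_j.$$
Let $J=[x_1,x_{n+1}]$, so that $|J|\asymp n$. Since $w_j/w_k+w_k/w_j\ge2$,
$$\int_J\sum_{k=1}^n|l_k(x)|\,dx\ge c\sum_{j,k=1}^n\frac{w_j/w_k}{1+|j-k|}\ge cn\log n.$$
For $p=1$ and for $p=\infty$, the left side is at most $CnN_p(|J|)$. Hence $N_p(R)\ge c\log R$ for large $R$.

A separated sine-type zero set is a CIS for $PW_\pi^p$ for every $1<p<\infty$ [L, Lecture 22]. In this case $S$ is bounded on $\mathbb R$ and $\inf w_k>0$. So $|l_k(x)|\le C/(1+|x-x_k|)$, which gives $N_1(R),N_\infty(R)\le C\log R$ for $R\ge2$. Now apply Theorems A and B, and the bound $E_{p,r}(h)\ge ch^r$.

**(d)** The $\ell^p\to L^p$ norm of a tensor product is the product of the norms: apply the factors one variable at a time for the upper bound, and test on product data for the lower bound. Each factor has norm at least $c$, by Lemma 1. The claims now follow from Proposition 2, Theorem A and part (c). ∎
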